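# Failure of unique products at every scale: Gardam's Ã₂ lattice and linear groups in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardam announced, and Mian and Siddique verified, that a certain torsion-free Ã₂ lattice Γ does not have unique products. We show that the failure persists along a tower of finite-index subgroups of Γ whose systoles tend to infinity. We construct torsion-free cocompact lattices without unique products, of arbitrarily large systole, in PGL₃(F) for every local field F of characteristic 2. We also construct many non-linear torsion-free Ã₂ lattices without unique products. Finally, we give a finitely generated torsion-free linear group in characteristic 2 in which no finite-index subgroup has unique products. This answers a problem of Bengi and Wise in that characteristic.

## 1. Introduction

Call a pair $(A,B)$ of finite nonempty subsets of a group *bad* if every element of $AB$ has at least two expressions $ab$ with $a\in A$, $b\in B$. A group has *unique products* if it contains no bad pair. Let

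$$\Gamma=\langle a,b\mid r_1,r_2\rangle,\qquad r_1=aba^2b^{-1}a^2b^{-2},\qquad r_2=ab^3ab^4a^{-1}b .$$

### Previous results

**Theorem 0** (announced by Gardam [G2]; witness and proof by Mian–Siddique [MS]). *The group $\Gamma$ contains a bad pair with $|A|=32$ and $|B|=28$, consisting of words of length at most $6$.*

To our knowledge, $\Gamma$ is the only torsion-free Ã₂ lattice for which a failure of unique products has been recorded. Kaplansky's zero-divisor conjecture, which motivated the example, has since been disproved in positive characteristic by other constructions [O, I].

For a group $\Delta$ acting on a building, let $\operatorname{sys}(\Delta)$ be the minimum of the graph distance $d(p,\gamma p)$ over all vertices $p$ and all $\gamma\in\Delta\setminus\{1\}$. Gardam's lattice has systole $1$.

In negative curvature, unique products can fail only when some element has small displacement. Delzant [De] and Bowditch [Bo] proved that a group acting on a $\delta$-hyperbolic space has unique products if its nontrivial elements move every point sufficiently far in terms of $\delta$. In particular, residually finite hyperbolic groups virtually have unique products.

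Bengi and Wise [BW] constructed finitely generated, torsion-free, residually finite groups that do not virtually have unique products. Their groups are not linear, and they ask whether every finitely generated linear group virtually has unique products [BW, Problem 1.4]. Kionke and Raimbault [KR, §2.4] had raised the corresponding question for the stronger property of diffuseness. In positive characteristic one must assume torsion-freeness, since otherwise the lamplighter group is a trivial counterexample.

### New results

The first theorem strengthens Theorem 0, which is the case $j=0$.

**Theorem A.** *There are finite-index subgroups $\Gamma=\Gamma_0\ge\Gamma_1\ge\cdots$ such that for every $j$:*

1. *$\Gamma_j$ contains a copy of $\Gamma$, and hence a bad pair of sizes $32$ and $28$;*
2. *$\operatorname{sys}(\Gamma_j)\ge\frac29\,4^j$ and $[\Gamma:\Gamma_j]\le 8^{4^j-1}$;*
3. *$\Gamma_j$ has a subgroup of index $3$ that is normal in $\Gamma$.*

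Thus $\bigcap_j\Gamma_j=1$ and $\operatorname{sys}(\Gamma_j)\ge\frac{2}{27}\log_2[\Gamma:\Gamma_j]$. In particular, the Delzant–Bowditch criterion does not extend to two-dimensional Euclidean buildings.

**Theorem B.** *For every local field $F$ of characteristic $2$ and every $r\ge 1$, there is a torsion-free cocompact lattice in $\mathrm{PGL}_3(F)$ that has systole greater than $r$ and contains a copy of $\Gamma$.*

**Theorem C.** *Let $q=2^k$ with $k\ge5$ and $\gcd(k,6)=1$. There are at least*

$$\frac{2^{(q^2+q-6)/21}-1}{2kq^8}$$

*pairwise non-isomorphic torsion-free groups that contain $\Gamma$, act simply transitively on the vertices of an Ã₂ building of order $q$, and are not linear over any field.*

None of the lattices in Theorems B and C has unique products. The last theorem concerns all finite-index subgroups at once. It uses Promislow's group

$$P=\langle x,y\mid y^{-1}x^2y=x^{-2},\ x^{-1}y^2x=y^{-2}\rangle .$$

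This group contains a bad pair $(A,A)$ with $|A|=14$ [Pr], and $\mathbb F_2[P]$ has nontrivial units [G1].

**Theorem D.** *There is a torsion-free $4$-generator subgroup $G$ of $\mathrm{GL}_8(\mathbb F_2[s,t^{\pm1}])$ in which every finite-index subgroup contains a copy of $P$. Hence no finite-index subgroup of $G$ has unique products, is diffuse, or satisfies the unit conjecture over $\mathbb F_2$.*

**Scope.** Theorems A–C use Theorem 0 to supply the bad pair. Theorem D is independent of it. No further machine computation is needed. We do not decide whether $\Gamma$ itself virtually has unique products or whether its group algebras have zero divisors. We also do not settle the Bengi–Wise problem in other characteristics.

## 2. An arithmetic model of Γ

The cyclic-algebra construction used here is due to Cartwright, Mantero, Steger and Zappa [CMSZ]. We verify directly that it produces Gardam's presentation.

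Fix $\alpha\in\mathbb F_8$ with $\alpha^3=\alpha+1$. Let $\mathcal R=\mathbb F_8[\tau]$ be the skew polynomial ring with $\tau c=c^2\tau$ for $c\in\mathbb F_8$. It is a domain, free of rank $9$ over its centre $\mathbb F_2[y]$, where $y=\tau^3$. Hence

$$D=\mathcal R\otimes_{\mathbb F_2[y]}\mathbb F_2(y)$$

is a central division algebra of degree $3$. Put $PD^\times=D^\times/\mathbb F_2(y)^\times$. In this group $\tau$ has order $3$.

For $i\in\mathbb Z/7$ define

$$x_i=1+\alpha^i\tau,\qquad g_i=x_i\tau^{-1}=\alpha^i+\tau^{-1}.$$

For $u,v,w\in\mathbb F_8$ we have

$$(1+u\tau)(1+v\tau)(1+w\tau)=1+(u+v+w)\tau+(uv^2+uw^2+vw^2)\tau^2+uv^2w^4\tau^3 .$$

For $(u,v,w)=\alpha^i(1,\alpha,\alpha^3)$, the last three coefficients are $\alpha^i(1+\alpha+\alpha^3)=0$, $\alpha^{3i}(1+\alpha+\alpha^3)^2=0$ and $\alpha^{7i+14}=1$. Therefore

$$x_ix_{i+1}x_{i+3}=1+y\quad\text{in }\mathcal R. \tag{1}$$

Since $\tau x_i\tau^{-1}=x_{2i}$, we also have

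$$g_i\,g_{2j}\,g_{4k}=x_ix_jx_k\quad\text{in }PD^\times. \tag{2}$$

Consequently $g_ig_jg_k=1$ in $PD^\times$ for the seven triples

$$(0,2,5),\ (1,4,2),\ (2,6,6),\ (3,1,3),\ (4,3,0),\ (5,5,4),\ (6,0,1). \tag{3}$$

Put $t=1+y$, and let $\eta\in1+t\mathbb F_2[[t]]$ be the cube root of $y$. Let $\mathbb F_8$ act on $\mathbb F_8((t))$ by multiplication, and let $\tau$ act by squaring the coefficients and then multiplying by $\eta$. This identifies $D\otimes\mathbb F_2((t))$ with $M_3(\mathbb F_2((t)))$. So $PD^\times$ acts on the building $X$ of $\mathrm{PGL}_3(\mathbb F_2((t)))$. Let $o$ be the vertex given by the lattice $M=\mathbb F_8[[t]]$. It is fixed by $\tau$.

**Proposition 1.** *The assignment $a\mapsto g_1^{-1}$, $b\mapsto g_6^{-1}$ identifies $\Gamma$ with $\langle g_0,\dots,g_6\rangle\le PD^\times$. This group is torsion-free and acts simply transitively on the vertices of $X$. The neighbours of $o$ are the vertices $g_i^{\pm1}o$.*

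*Proof.* Consider the abstract group with seven generators $g_i$ and the relations (3). Set $a=g_1^{-1}$ and $b=g_6^{-1}$. The relations $(2,6,6)$, $(6,0,1)$, $(1,4,2)$, $(0,2,5)$, $(4,3,0)$ successively eliminate the other generators:

$$g_2=b^2,\quad g_0=ba,\quad g_4=ab^{-2},\quad g_5^{-1}=bab^2,\quad g_3^{-1}=ba^2b^{-2}.$$

The two remaining relators become

$$g_1^{-1}g_3^{-2}=a(ba^2b^{-2})^2=r_1,\qquad g_5^{-2}g_4^{-1}=(bab^2)^2b^2a^{-1}=br_2b^{-1}.$$

So (3) presents $\Gamma$. Let $Y$ be the corresponding complex, with one vertex, seven edges and seven triangles.

On $M/tM=\mathbb F_8$, the element $x_i$ acts by $c\mapsto c+\alpha^ic^2$. Its kernel is $\{0,\alpha^{-i}\}$ and its image is $\alpha^{-i}\ker(\mathrm{Tr})$. As $i$ varies, these run through all seven one-dimensional and all seven two-dimensional subspaces. By (1), the lattices $x_iM$ and $tx_i^{-1}M$ lie between $tM$ and $M$. They correspond to this image and this kernel respectively. Since $\tau M=M$, the vertices $g_i^{\pm1}o$ are exactly the $14$ neighbours of $o$.

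The orbit map $\gamma\mapsto\gamma o$ therefore extends to an equivariant map $\widetilde Y\to X$ taking edges to edges and triangles to triangles. The $21$ ordered pairs of cyclically consecutive indices in (3) are distinct. Hence the $21$ edges of a vertex link of $\widetilde Y$ map bijectively to the $21$ edges of the corresponding link of $X$.

The map is thus an isomorphism on every link, and so is a covering. As $X$ is contractible, it is an isomorphism. Therefore $\Gamma$ acts freely on $X$ and transitively on its vertices. It is torsion-free because $Y$ is a finite aspherical complex. ∎

## 3. Proof of Theorem A

It is classical that Frobenius maps give self-embeddings of arithmetic groups in positive characteristic. The point here is that such a self-embedding pushes $\Gamma$, in the $\tau$-adic topology, towards the finite group $\langle\tau\rangle$.

### The subgroups

Let $\Lambda=\langle x_0,\dots,x_6\rangle\le PD^\times$. The element $\tau$ normalizes both $\Lambda$ and $\Gamma$, and

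$$\widehat\Gamma:=\Gamma\langle\tau\rangle=\Lambda\langle\tau\rangle .$$

By Proposition 1, the stabilizer of $o$ in $\widehat\Gamma$ is $\langle\tau\rangle$. The order of vanishing at $\tau=0$, taken modulo $3$, gives a homomorphism $\nu:PD^\times\to\mathbb Z/3$ with $\nu(\Lambda)=0$ and $\nu(\tau)=1$.

By (1), $x_i^{-1}$ is represented by the quadratic polynomial $x_{i+1}x_{i+3}$. So every element of $\Lambda$ has a representative in $1+\tau\mathcal R$. Two such representatives $f,f'$ of the same element satisfy $pf=p'f'$ for some nonzero $p,p'\in\mathbb F_2[y]$. Comparing lowest terms and cancelling a power of $y$, we may assume that $p,p'\in1+y\mathbb F_2[y]$.

For $m\ge1$, let $U_m$ be the image of $1+\tau\mathcal R$ in $\mathcal R/\tau^m\mathcal R$. It is a group of order $8^{m-1}$. The image $Z_m$ of $1+y\mathbb F_2[y]$ is a central subgroup. By the preceding paragraph, reduction defines a homomorphism $\Lambda\to U_m/Z_m$. Its kernel $\Lambda(m)$ is normal in $\widehat\Gamma$, because conjugation by $\tau$ just squares coefficients. Define

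$$\Gamma_j=\Gamma\cap\Lambda(4^j)\langle\tau\rangle,\qquad N_j=\Gamma\cap\Lambda(4^j).$$

The groups $\Gamma_j$ are nested, $\Gamma_0=\Gamma$, and

$$[\Gamma:\Gamma_j]\le[\Lambda:\Lambda(4^j)]\le8^{4^j-1}.$$

Moreover $N_j$ is normal in $\Gamma$, and it is the kernel of $\nu$ on $\Gamma_j$.

### The copies of Γ

Since $\tau^4c=c^2\tau^4$ for $c\in\mathbb F_8$, there is an injective ring endomorphism $\Phi$ of $D$ that fixes $\mathbb F_8$ and sends $\tau$ to $\tau^4$. It maps the centre into the centre. By injectivity, it maps non-central elements to non-central elements. It therefore induces an injective endomorphism of $PD^\times$, and this endomorphism fixes $\tau$.

We have $(\alpha^i\tau)^3=y$. In characteristic $2$ this gives

$$x_i^4=1+(\alpha^i\tau)^4=1+\alpha^i\tau^4=\Phi(x_i).$$

By (2),

$$\Phi(g_i)=x_i^3g_i=g_i\,g_{2i}\,g_{4i}\,g_i\in\Gamma .$$

So $\Phi$ restricts to an injective endomorphism of $\Gamma$. Furthermore,

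$$\Phi^j(g_i)=(1+\alpha^i\tau^{4^j})\,\tau^{-1}\in\Lambda(4^j)\tau^{-1}. \tag{4}$$

Thus $\Phi^j(\Gamma)\le\Gamma_j$. If $(A,B)$ is the pair of Theorem 0, then $(\Phi^jA,\Phi^jB)$ is a bad pair in $\Gamma_j$. This proves part 1.

Equation (4) also shows that $\nu$ is nontrivial on $\Gamma_j$. So $[\Gamma_j:N_j]=3$, which proves part 3.

### The systole

Let $1\ne\lambda\in\Lambda(m)$ and $\ell=d(o,\lambda o)$. By Proposition 1, $\lambda$ is a word of length $\ell$ in the $g_i^{\pm1}$, multiplied by a power of $\tau$. Substitute $g_i=x_i\tau^{-1}$ and move all powers of $\tau$ to the right. Since $\nu(\lambda)=0$, this writes $\lambda$ as a word of length $\ell$ in the $x_i^{\pm1}$.

After replacing $\lambda$ by $\lambda^{-1}$ if necessary, at most $\ell/2$ of the letters are inverses. Then $\lambda$ has a representative $f\in1+\tau\mathcal R$ of degree at most $3\ell/2$.

As $\lambda\in\Lambda(m)$, the polynomial $f$ is congruent modulo $\tau^m$ to an element of $\mathbb F_2[y]$. If $\deg f<m$, then $f\in\mathbb F_2[y]$ and $\lambda=1$, a contradiction. Hence $\ell\ge2m/3$. Since $\Lambda(m)$ is normal in the vertex-transitive group $\widehat\Gamma$, we obtain $\operatorname{sys}(\Lambda(m))\ge2m/3$.

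Now let $1\ne\gamma\in\Gamma_j$. Then $\gamma^3\in\Lambda(4^j)$, and $\gamma^3\ne1$ because $\Gamma$ is torsion-free. For every vertex $p$,

$$3\,d(p,\gamma p)\ge d(p,\gamma^3p)\ge\tfrac23\,4^j .$$

This completes the proof of part 2. ∎

**Remark.** Part 1 fails with $N_j$ in place of $\Gamma_j$. The group $N_j$ is residually a finite $2$-group. The infinite group $\Gamma$ is not: its abelianization is $\mathbb Z/42$, so its finite $2$-quotients have order at most $2$. However, $\Phi^j(N_0)\le N_j\le N_0$. So either the index-$3$ subgroup $N_0$ has unique products, or none of the $N_j$ does.

## 4. Proof of Theorem B

We use the following standard fact; see [Ma, §I.3.2]. Let $E$ be a central division algebra over a global function field $K$, let $\mathbf G=\mathrm{PGL}_1(E)$, and let $v$ be a place of $K$. If $U$ is a compact open subgroup of the adelic points of $\mathbf G$ away from $v$, then $\mathbf G(K)\cap U$ is a cocompact lattice in $\mathbf G(K_v)$.

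**The algebra.** Let $2^k$ be the order of the residue field of $F$. Choose an irreducible polynomial $f\ne s$ of degree $k$ in $\mathbb F_2[s]$. Put $K=\mathbb F_2(s)$ and let $v$ be the place of $f$, so that $K_v\cong F$. Embed $\mathbb F_2(y)$ in $K$ by

$$y=\frac{s}{f+s},\qquad\text{so that}\qquad 1+y=\frac{f}{f+s}.$$

Then $v$ is the only zero of $1+y$. Let $E=D\otimes_{\mathbb F_2(y)}K$.

At the place $w_0$ given by $s=0$, the function $y$ has a simple zero. So $K_{w_0}=\mathbb F_2((y))$, and $E\otimes K_{w_0}$ is the skew Laurent series field $\mathbb F_8((\tau))$. Hence $E$ is a division algebra. Since $K_v\supseteq\mathbb F_2((1+y))$, Section 2 shows that $E$ splits at $v$. Thus $\mathbf G(K_v)\cong\mathrm{PGL}_3(F)$. Also $\Gamma\le PD^\times\le\mathbf G(K)$.

**A lattice containing Γ.** For each place $w\ne v$, let $O_w$ be the valuation ring of $K_w$. Let $\mathcal O_w$ be the $O_w$-algebra generated by $\mathbb F_8$ and $\tau$ if $w(y)\ge0$, and by $\mathbb F_8$ and $\tau^{-1}$ if $w(y)<0$. It is a compact open subring of $E\otimes K_w$. Let $V_w\le\mathbf G(K_w)$ be the image of

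$$\begin{cases}\mathcal O_w^\times&\text{if }w(y)=0,\\[2pt] (1+\tau\mathcal O_w)\langle\tau\rangle&\text{if }w(y)>0,\\[2pt] \mathbb F_8^\times(1+\tau^{-1}\mathcal O_w)&\text{if }w(y)<0.\end{cases}$$

In the last two cases, $\tau^{\pm1}\mathcal O_w$ is an open, topologically nilpotent, two-sided ideal. So $1+\tau^{\pm1}\mathcal O_w$ is an open pro-$2$ group. The first case holds for all but finitely many $w$. Thus $U=\prod_{w\ne v}V_w$ is compact and open, and $\Delta=\mathbf G(K)\cap U$ is a cocompact lattice in $\mathrm{PGL}_3(F)$.

Every $V_w$ contains every $g_i$. In the first case this follows from (1), since $y$ and $1+y$ are units. In the other two cases it follows from $g_i=(1+\alpha^i\tau)\tau^{-1}=\alpha^i+\tau^{-1}$. So $\Gamma\le\Delta$.

At a pole $w$ of $y$, the group $V_w$ has a normal pro-$2$ subgroup of index dividing $7$. Hence $\Delta$ has no element of order $3$.

**Passing to a deep subgroup.** Let $W_m\le\mathbf G(K_{w_0})$ be the image of $1+\tau^m\mathbb F_8[[\tau]]$. These are nested open normal subgroups with trivial intersection. So the groups $\Delta\cap W_m$ are normal of finite index in $\Delta$, and they have trivial intersection.

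The action of $\Delta$ on the building is proper and cocompact. Hence only finitely many conjugacy classes of $\Delta$ move some vertex by at most $3r$. We can therefore choose $m=4^j$ with $\operatorname{sys}(\Delta\cap W_m)>3r$. Put

$$\Delta'=\Delta\cap W_m\langle\tau\rangle .$$

This is a cocompact lattice, and it contains $\Phi^j(\Gamma)$ by (4).

If $1\ne\gamma\in\Delta'$, then $1\ne\gamma^3\in\Delta\cap W_m$. Hence $\operatorname{sys}(\Delta')>r\ge1$. An element of finite order stabilizes a simplex of the building, so it moves some vertex by at most $1$. Thus $\Delta'$ is torsion-free. ∎

## 5. Proof of Theorem C

We reverse triangles along cosets of a subgroup of a Singer group. This device, and the idea of the test for non-Bruhat–Tits buildings used below, come from Loué [Lo, §§2–3]. We combine it with a twist of order three that produces Gardam's presentation.

### The groups

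Write the cyclic group $C=\mathbb F_{q^3}^\times/\mathbb F_q^\times$ additively. Its order is $n=q^2+q+1$. Let $S\subset C$ consist of the classes of trace zero. The translates of $S$ are the lines of the projective plane $\mathbb P(\mathbb F_{q^3})$. Since $\mathrm{Tr}(1)=1$, we have $0\notin S$.

Because $3\nmid k$, the group $\mathbb F_8^\times$ embeds as a subgroup $H$ of $C$, and the trace restricts to the trace of $\mathbb F_8/\mathbb F_2$. Identify $H$ with $\mathbb Z/7$ using $\alpha$. Then $S\cap H=\{1,2,4\}$.

Let $\omega$ be multiplication on $C$ by whichever of $q,q^2$ is congruent to $2$ modulo $7$. It is induced by an $\mathbb F_q$-linear field automorphism, and

$$\omega S=S,\qquad 1+\omega+\omega^2=0,\qquad \omega|_H=2 .$$

As $k$ is odd, $\gcd(q-1,n)=\gcd(q-1,3)=1$. Also $\gcd(q+1,n)=1$. So $\omega-1$ and $\omega^2-1$ are invertible on $C$ and on $C/H$.

Choose a nonconstant $\omega$-invariant function $\kappa:C/H\to\{\pm1\}$ with $\kappa(H)=1$. The nonzero cosets form $(n/7-1)/3$ orbits under $\omega$, so there are $2^{(q^2+q-6)/21}-1$ choices.

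For $u\in C$ and $d\in S$, put $\varepsilon(u,d)=\kappa(u+H)$ if $d\in H$, and $\varepsilon(u,d)=1$ otherwise. Define

$$T=\{(u,\ u+d,\ u+d+\omega^{\varepsilon(u,d)}d):u\in C,\ d\in S\},$$

$$T'=\{(u,\ \omega v,\ \omega^2w):(u,v,w)\in T\}.$$

For $\varepsilon=\varepsilon(u,d)$, we have $\varepsilon(u+d,\omega^\varepsilon d)=\varepsilon$ and $d+\omega^\varepsilon d+\omega^{2\varepsilon}d=0$. So $T$ is invariant under cyclic permutation. It is also invariant under $\omega$. The cyclic permutation $(\omega v,\omega^2w,u)$ of an element of $T'$ comes from $(\omega v,\omega w,\omega u)\in T$. Hence $T'$ is cyclically invariant as well.

A pair $(i,j)$ begins a triple of $T'$ exactly when $j\in\omega i+S$, and that triple is then unique. Thus $T'$ is a triangle presentation in the sense of [CMSZ]. By [CMSZ, Part I], the Cayley complex of

$$\Delta_\kappa=\langle g_i\ (i\in C)\mid g_ig_jg_l=1\text{ for }(i,j,l)\in T'\rangle$$

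is an Ã₂ building $X_\kappa$ of order $q$, and $\Delta_\kappa$ is simply transitive on its vertices. In each vertex link, $g_i^{-1}$ is adjacent to $g_j$ exactly when $j-\omega i\in S$.

### Torsion-freeness

Suppose $(u,u,u)\in T'$. Then $(u,\omega^2u,\omega u)\in T$. The first difference of this triple is $d=(\omega^2-1)u$, and the second is $\omega^{-1}d$. As $d\ne0$, we have $\omega^{-1}d\ne\omega d$, so $\varepsilon(u,d)=-1$. This forces $d\in H$ and hence $u\in H$, contradicting $\kappa(H)=1$.

So no relator is a proper power. Hence $X_\kappa$ is the universal cover of the finite presentation complex $Y_\kappa$, which has one triangle for each cyclic class in $T'$. Thus $\Delta_\kappa$ is torsion-free.

### The copy of Γ

The triples of $T'$ with entries in $H$ are the cyclic permutations of (3). So the complex $Y$ of Section 2 is a subcomplex of $Y_\kappa$. Its link is the incidence graph of a subplane. Every reduced path of at most two edges between vertices of this subgraph lies in the subgraph.

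For the metric with equilateral triangles, $Y$ is therefore locally convex in the nonpositively curved complex $Y_\kappa$. Hence $\Gamma=\pi_1Y$ injects in $\Delta_\kappa$ [BH, II.4.14].

### Non-linearity

Choose $u$ with $\kappa(u+H)=-1$, and consider an edge labelled $g_u$. Its $q+1$ triangles correspond to the triples $(u,v,w)\in T$. They are parametrized by $d=v-u\in S$, and also by $d'=u-w\in S$, where

$$d'=\omega^{-\varepsilon(u,d)}d .$$

Each parametrization comes from an isomorphism between the link at one endpoint and the incidence graph of $\mathbb P(\mathbb F_{q^3})$:

- At the terminal vertex, send $g_j$ to the point $\omega^{-1}j-u$, and $g_i^{-1}$ to the line $i-u+S$. This gives $d$.
- At the initial vertex, send $g_i^{-1}$ to the point $u-\omega i$, and $g_j$ to the line $u-j+S$. This gives $d'$.

Suppose $X_\kappa$ were the building of $\mathrm{PGL}_3$ over a finite-dimensional division algebra over a local field. In such a building, the triangles on an edge correspond to the one-dimensional subspaces of a two-dimensional quotient of lattices. The links at both endpoints induce this same projective line structure. By the fundamental theorem of projective geometry, $d\mapsto d'$ would belong to $\mathrm{P\Gamma L}_2(q)$ acting on $S$.

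The same would then hold for $d\mapsto\omega d'$, which moves exactly the three points of $S\cap H$. But a nontrivial element of $\mathrm{P\Gamma L}_2(q)$ with at least three fixed points is conjugate to a field automorphism. It therefore fixes at most $\sqrt q+1<q-2$ points. This is a contradiction.

Bader, Caprace and Lécureux [BCL, Theorem 1.1] prove that if a locally finite Ã₂ building is not of this form, then every linear representation of a cocompact lattice on it has finite image. So $\Delta_\kappa$ is not linear.

### Counting

By Kramer and Weiss [KW], a quasi-isometry between thick Ã₂ buildings lies at bounded distance from a unique homothety. The homothety is simplicial, because it preserves the branching locus. Hence any isomorphism $\Delta_\kappa\to\Delta_{\kappa'}$ is induced by an equivariant isomorphism $X_\kappa\to X_{\kappa'}$.

After composing with an inner automorphism, we may assume that the base vertex is preserved. The group isomorphism then permutes the symbols $g_i^{\pm1}$ by an automorphism of the link, which is the same graph for all $\kappa$. This permutation and $\kappa$ determine the triangles of $\Delta_{\kappa'}$, and hence determine $\kappa'$.

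The link has $2k\,|\mathrm{PGL}_3(q)|<2kq^8$ automorphisms. So each isomorphism class arises from fewer than $2kq^8$ functions $\kappa$. ∎

## 6. Proof of Theorem D

We use Promislow's realization of $P$ in a product of three infinite dihedral groups [Pr]. In characteristic $2$, the generating involutions can be chosen from infinite groups of unipotent matrices. This supplies enough copies of $P$ for every finite-index subgroup to contain one. A fourth, free, coordinate removes the torsion.

### Construction

Let $s,t$ be independent variables, and let $R$ be the additive group of $\mathbb F_2[t^{\pm1}]$. For $e\in R$ write $\bar e(t)=e(t^{-1})$, and put

$$u(e)=\begin{pmatrix}1&se\\0&1\end{pmatrix},\qquad l(e)=\begin{pmatrix}1&0\\ s\bar e&1\end{pmatrix},\qquad \delta=\begin{pmatrix}t&0\\0&1\end{pmatrix}.$$

Then $\delta u(e)\delta^{-1}=u(te)$ and $\delta l(e)\delta^{-1}=l(te)$.

Consider column vectors $(p_1,p_2)$ over $\mathbb F_2(t)[s]$, with degrees taken in $s$. For $e\ne0$, the matrix $u(e)$ maps the set $\{\deg p_1<\deg p_2\}$ into the set $\{\deg p_1>\deg p_2\}$, and $l(e)$ does the reverse. By ping-pong,

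$$Q:=\langle u(R),l(R)\rangle\cong R*R .$$

Let $\pi:Q\to R\times R$ be the homomorphism with $\pi(u(e))=(e,0)$ and $\pi(l(e))=(0,e)$. An element of finite order in a free product is conjugate into a factor. This gives:

$(*)$ *If $g\in Q$ has finite order, then at least one coordinate of $\pi(g)$ is zero. If both are zero, then $g=1$.*

Let $L$ be the free group on $c,h$. Define homomorphisms $\rho_+,\rho_-,\rho_0:L\to\mathrm{GL}_2(\mathbb F_2[s,t^{\pm1}])$ by

$$\rho_+(c)=u(1),\qquad\rho_-(c)=l(1),\qquad\rho_0(c)=1,\qquad\rho_+(h)=\rho_-(h)=\rho_0(h)=\delta .$$

The normal closure $L_0$ of $c$ is free on the elements $h^nch^{-n}$, $n\in\mathbb Z$. Let $\theta:L_0\to R$ be the surjective homomorphism with $\theta(h^nch^{-n})=t^n$. For $f\in L_0$ we have

$$\rho_+(f)=u(\theta f),\qquad\rho_-(f)=l(\theta f),\qquad\rho_0(f)=1 .$$

Define three homomorphisms $L\to\mathrm{GL}_2(\mathbb F_2[s,t^{\pm1}])^3\times L$ by

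$$w_1=(\rho_0,\rho_+,\rho_-,\mathrm{id}),\qquad w_2=(\rho_-,\rho_0,\rho_+,\mathrm{id}),\qquad w_3=(\rho_+,\rho_-,\rho_0,\mathrm{id}).$$

Let $G$ be the group generated by their images. The three maps agree on $h$, so $G$ is generated by the four elements $w_1(c),w_2(c),w_3(c),w_1(h)$.

By Kurosh's theorem, $\ker\pi$ is a nonabelian free group. So $L$ embeds in $Q$. Using block diagonal matrices, $G$ embeds in $\mathrm{GL}_8(\mathbb F_2[s,t^{\pm1}])$.

### G is torsion-free

Let $g\in G$ have finite order. Its fourth coordinate is trivial, since $L$ is free. So a word representing $g$ has exponent sum zero in $w_1(h)$, and we can write

$$g=w_{i_1}(f_1)\cdots w_{i_m}(f_m),\qquad f_1,\dots,f_m\in L_0 .$$

For $i=1,2,3$, let $e_i$ be the sum of the $\theta(f_j)$ over those $j$ with $i_j=i$. The fourth coordinate gives $f_1\cdots f_m=1$, so

$$e_1+e_2+e_3=0 .$$

The first three coordinates of $g$ are elements of finite order in $Q$. Their images under $\pi$ are

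$$(e_3,e_2),\qquad(e_1,e_3),\qquad(e_2,e_1).$$

By $(*)$, at most one of $e_1,e_2,e_3$ is nonzero. Their sum is zero, so all three vanish. Applying $(*)$ again gives $g=1$.

### Every finite-index subgroup contains P

Let $G'\le G$ have finite index. Then

$$L'=L_0\cap w_1^{-1}(G')\cap w_2^{-1}(G')\cap w_3^{-1}(G')$$

has finite index in $L_0$. So $\theta(L')$ has finite index in the infinite group $R$. Choose $f\in L'$ with $e=\theta(f)\ne0$.

The involutions $\mu=u(e)$ and $\lambda=l(e)$ generate an infinite dihedral group. The subgroup $G'$ contains

$$x=w_1(f)w_2(f)^{-1}=(\lambda,\ \mu,\ \lambda\mu,\ 1),\qquad y=w_2(f)w_3(f)^{-1}=(\lambda\mu,\ \lambda,\ \mu,\ 1).$$

Put $z=(\lambda\mu)^2$. This element has infinite order and is inverted by both $\lambda$ and $\mu$. We compute

$$x^2=(1,1,z,1),\qquad y^2=(z,1,1,1),\qquad (xy)^2=(1,z^{-1},1,1).$$

Hence $y^{-1}x^2y=x^{-2}$ and $x^{-1}y^2x=y^{-2}$, and we obtain a homomorphism $P\to G'$.

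The group $P$ is torsion-free, and its elements $x^2,y^2,(xy)^2$ generate a free abelian subgroup of rank $3$ and index $4$ [Pr, G1]. By the last display, the homomorphism is injective on this subgroup. Its kernel is therefore finite, and hence trivial. So $G'$ contains a copy of $P$.

Consequently $G'$ contains a bad pair, and $\mathbb F_2[G']$ has nontrivial units. Diffuse groups have unique products [Bo], so $G'$ is not diffuse. ∎
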